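\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Generating $\LMod$ by curve surgery]{Generating the liftable mapping class groups\\ of regular cyclic covers by curve surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $g\geq 3$ and $k\geq 2$, let $\LMod_{p_k}(S_g)$ be the group of mapping classes of the closed orientable surface $S_g$ that lift under the standard regular cyclic cover $p_k$ of degree $k$. Dey, Dhanwani, Patil and Rajeevsarathy found a finite generating set for this group by combining Johnson's generators of the Torelli group with a matrix reduction in $\Sp(2g,\Z)$. We give a short proof of their theorem from band sums of curves and a computation with one integer vector. It uses no result on generators of the Torelli group, and it shows that one of their $g-2$ bounding pair maps is enough.
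\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $S_g$ is a closed oriented surface of genus $g\geq 3$, $\Mod(S_g)$ is its mapping class group, and $T_c$ is the left-handed Dehn twist about a curve $c$. We label the Lickorish curves $a_i,b_i,c_i$ so that $(a_1,b_1,c_1,b_2,c_2,\ldots,c_{g-1},b_g,a_g)$ is a chain and $a_i$ meets only $b_i$. The classes $e_1,\ldots,e_{2g}$ of $a_1,b_1,\ldots,a_g,b_g$ form a symplectic basis of $H_1(S_g,\Z)$ for the intersection form $\hat i$, and the action on homology is denoted by $\Psi:\Mod(S_g)\to\Sp(2g,\Z)$. Its kernel is the Torelli group. We let $\SL(2,\Z)$ act on the first two coordinates, with signs fixed so that
$$\Psi(T_{a_1})=\begin{bmatrix}1&1\\0&1\end{bmatrix}\quad\text{and}\quad\Psi(T_{b_1})=\begin{bmatrix}1&0\\-1&1\end{bmatrix}.$$

For $k\geq 2$, the epimorphism $\phi:\pi_1(S_g)\to\Z_k$ given by $\phi(c)=\hat i(e_1,c)\bmod k$ determines a regular cyclic cover $p_k:S_{k(g-1)+1}\to S_g$. The mapping classes that lift under $p_k$ form the \textit{liftable mapping class group} $\LMod_{p_k}(S_g)$. Such groups originate in the work of Birman and Hilden~\cite{BH}. In~\cite{ADDR}, $\LMod_{p_k}(S_g)$ was described as an extension of $\Z_k^\times$ by the stabilizer $\Mod_{p_k}(S_g,e_1)$ of $e_1\bmod k$, with coset representatives
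$$\bS_k''=\{T_{b_1}^{\bar\ell-1}T_{a_1}^{-1}T_{b_1}^{\ell-1}:\ell\in\Z_k^\times,\ \ell\bar\ell\equiv1\!\!\pmod k\}.$$

Finite generating sets for both groups were then obtained by Dey, Dhanwani, Patil and Rajeevsarathy~\cite[Theorem 2]{DDPR}. Besides $\bS_k''$, they involve three families of mapping classes.
\begin{enumerate}[(i)]
\item The twists $\D_g=\{T_{a_2},T_{b_2},\ldots,T_{a_g},T_{b_g},T_{c_1},\ldots,T_{c_{g-1}}\}$.
\item Any finite set $\tilde\bS_k$ of words in $T_{a_1},T_{b_1}$ whose images under $\Psi$ generate $\Gamma_1(k)$, the group of matrices in $\SL(2,\Z)$ with first column congruent to $(1,0)$ modulo $k$.
\item A set $\bS_{g,k}=\{F_1,\ldots,F_{g-2}\}$, where $F_i$ is a \textit{bounding pair map of genus $i$ crossing $a_1$}. By this we mean a map $T_dT_{d'}^{-1}$, where the disjoint curves $d,d'$ together bound a subsurface of genus $i$ and each crosses $a_1$ once. For instance, the subsurface may be a regular neighborhood of the chain $(b_1,c_1,b_2,\ldots,c_i,b_{i+1})$. These maps lie in the Torelli group.
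\end{enumerate}
In this paper, we give a simpler proof of their theorem, in a slightly sharper form.

\begin{introtheorem}
\label{thm:intro}
Let $g\geq3$ and $k\geq2$, and let $F$ be any bounding pair map of genus one crossing $a_1$. Then
$$\Mod_{p_k}(S_g,e_1)=\langle\tilde\bS_k\cup\{F\}\cup\D_g\rangle\quad\text{and}\quad\LMod_{p_k}(S_g)=\langle\bS_k''\cup\tilde\bS_k\cup\{F\}\cup\D_g\rangle.$$
In particular, both equalities hold with $\bS_{g,k}$ in place of $\{F\}$.
\end{introtheorem}

The proof in~\cite{DDPR} treats the image and the kernel of $\Psi$ separately. For the image, it reduces a symplectic matrix to the identity in several stages, with the help of Dirichlet's theorem on primes. For the kernel, it appeals to Johnson's finite generating set for the Torelli group~\cite{J}, as does the recent account in~\cite{Z}. We instead pass through the stabilizer $\Mod(S_g,e_1)$ of the \emph{integral} class $e_1$, so that we only have to move one curve and one vector. This takes up Section~\ref{sec:gen}. For $k=2$, the plan of fixing first the integral class and then the curve is due to Salter and Sane~\cite{SS}, who showed that $T_{b_1}^2$ and the stabilizer of the oriented curve $a_1$ generate $\Mod_{p_2}(S_g,e_1)$.

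To move the curve, we need the connectivity of the graph of curves representing $e_1$. Putman~\cite[Theorem 1.9]{P} deduced this from Johnson's theorem, and Hatcher and Margalit~\cite{HM} proved it directly, using the complex of cycles, in order to generate the Torelli group. We quote neither proof, but give a shorter one in Section~\ref{sec:conn}. It keeps the central idea of~\cite{HM}, which is to compare band sums along disjoint arcs. The cell complex, its weight function and the deformation of paths are replaced by one induction on the number of curves, in the manner of Newman's diamond lemma~\cite{N}. Apart from elementary topology, the whole paper relies only on textbook facts from~\cite{FM}, which are stated where they are used.

\section{Connecting the curves that represent $e_1$}
\label{sec:conn}

Let $\X$ be the graph whose vertices are the isotopy classes of oriented simple closed curves representing $e_1$. Two vertices are adjacent if they have disjoint representatives that together bound a subsurface of genus one. Any two disjoint curves representing $e_1$ cobound a subsurface, which either is an annulus or can be cut into pieces of genus one by further such curves. So disjoint curves lie in the same component of $\X$. The goal of this section is the following.

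\begin{theorem}[Putman]
\label{thm:conn}
For $g\geq3$, the graph $\X$ is connected.
\end{theorem}

A union of disjoint curves representing $e_1$ can be turned into a single curve by band sums, as in~\cite{MP}. We will show that the component of $\X$ so reached does not depend on the bands.

\begin{definition}
A \textit{cycle} is a finite union $M$ of disjoint oriented simple closed curves with total homology class $e_1$. Inessential and parallel curves are allowed. Cutting $S_g$ along $M$ yields the \textit{regions} of $M$. A boundary circle of a region is \textit{positive} or \textit{negative} according as the region lies to its left or to its right.
\begin{enumerate}[(i)]
\item A \textit{cap} is a region with only one boundary circle.
\item A \textit{bridge} is a simple arc $\alpha$ in a region that joins two distinct boundary circles of the same sign. This pair of circles is the \textit{type} of $\alpha$. The band sum along $\alpha$ turns $M$ into a cycle $M_\alpha$ with one component fewer.
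\item A \textit{handle} is a one-holed torus $Y\subset S_g$. If $Y$ is disjoint from $M$, a \textit{slide} of $M$ across $Y$ replaces a component of $M$ by its band sum with $\partial Y$, along an arc whose interior misses $M\cup Y$.
\end{enumerate}
\end{definition}

A bridge does not separate its region, since its ends lie on different circles. Moreover, every cycle with $n\geq2$ components has a bridge. Otherwise each region has at most one circle of each sign, so all $n$ components are homologous and $e_1$ is divisible by $n$.

\begin{lemma}
\label{lem:nu}
One can assign to each isotopy class of cycles $M$ a component $\nu(M)$ of $\X$, which contains $M$ when $M$ is connected, so that:
\begin{enumerate}[(i)]
\item $\nu(M)=\nu(M_\alpha)$ for every bridge $\alpha$, and
\item $\nu(M)=\nu(M\setminus s)$ whenever $s$ is the boundary of a cap.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on the number $n$ of components of $M$. For $n=1$ there are no bridges or caps. Let $n\geq2$, and call $\nu(M_\alpha)$ the \textit{value} of a bridge $\alpha$. We must show that all bridges have the same value, which will be $\nu(M)$, and that (ii) holds. Arcs are always taken to be transverse, with distinct endpoints. We first note that
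\begin{equation}
\tag{$*$}
\text{disjoint bridges joining different pairs of components of $M$ have the same value.}
\end{equation}
Indeed, if $\alpha,\beta$ are such bridges, each remains a bridge after the band sum along the other, and $(M_\alpha)_\beta=(M_\beta)_\alpha$. So ($*$) follows from the induction hypothesis.

\smallskip
\textit{Step 1: If $s$ bounds a cap $C$, then every bridge $\alpha$ has the value $\nu(M\setminus s)$.}
If $\alpha$ does not end on $s$, then $M_\alpha\setminus s=(M\setminus s)_\alpha$, and the induction hypothesis applies. Suppose that $\alpha$ ends on $s$. If $n=2$, then $M_\alpha$ and $M\setminus s$ are single curves that can be made disjoint. If $n>2$, then $M\setminus s$ has a bridge $\beta$. We may choose it to miss $C\cup\alpha$, because $\alpha$ does not separate its region. By ($*$), $\alpha$ has the same value as $\beta$, which does not end on $s$.

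Applying Step 1 to $N\cup\partial Y$, with $\partial Y$ suitably oriented, we see that \emph{sliding a cycle $N$ with $n-1$ components across a handle $Y$ does not change $\nu(N)$}.

\smallskip
\textit{Step 2: Disjoint bridges $\alpha,\beta$ of different types have the same value.}
By ($*$), we may assume that they join the same two components $c,c'$, one from the left and one from the right. Thickening $c\cup\alpha\cup c'$ and $c\cup\beta\cup c'$ on the respective sides gives two pairs of pants, whose union is a two-holed torus. Its boundary curves are the new components of $M_\alpha$ and $M_\beta$. Hence these cycles differ by a slide.

\smallskip
\textit{Step 3: All bridges have the same value.}
This follows from Step 1 if there is a cap, and from Step 2 if two different regions contain bridges. So assume that there is no cap and that all bridges lie in one region $R$. Every other region then has exactly one circle of each sign. Hence $R$ has the same number $m\geq2$ of circles of each sign. Each bridge is disjoint from some bridge of any other given type. By Step 2, it therefore suffices to compare two bridges $\alpha,\alpha'$ of the same type, say from a positive circle $P$ to a positive circle $Q$.

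If they cross, we use the usual surgery of arcs (cf.~\cite{H}). Run alongside $\alpha'$ from $P$ until just before it first meets $\alpha$, and then alongside $\alpha$ to $Q$. This gives a bridge that misses $\alpha$ and crosses $\alpha'$ fewer times than $\alpha$ does. By induction on the number of crossings, we may thus assume that $\alpha$ and $\alpha'$ are disjoint.

Now $\alpha\cup\alpha'$ cuts $R$ into at most two pieces. If one piece contains two negative circles, then a bridge between them misses both $\alpha$ and $\alpha'$, and Step 2 finishes the argument. Otherwise $m=2$, and there are two pieces $R_1,R_2$, each with two boundary circles. If these pieces and all regions other than $R$ were annuli, we would have $\chi(S_g)=\chi(R)=-2$. As $g\geq3$, one of them contains a handle $Y$. Slide successive components of $M$ across $Y$, along arcs missing $\alpha\cup\alpha'$, until $Y$ lies in $R_1$ or $R_2$, say in $R_1$. This changes $M_\alpha$ and $M_{\alpha'}$ by slides, so it preserves both values. Since $R_1$ now has positive genus, it contains an arc $\alpha''$ from $P$ to $Q$ that does not separate it (see Figure~\ref{fig:bridges}). Neither $\alpha\cup\alpha''$ nor $\alpha'\cup\alpha''$ separates $R$. By the case treated at the start of this paragraph, $\alpha$, $\alpha''$ and $\alpha'$ have the same value.
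\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (-2.4,0) .. controls (-1.6,1.7) and (1.6,1.7) .. (2.4,0);
\draw[thick] (-2.4,0) .. controls (-1.6,-1.7) and (1.6,-1.7) .. (2.4,0);
\draw[thick,blue] (-2.4,0) -- (-0.6,-0.35);
\draw[thick,blue] (0.6,-0.35) -- (2.4,0);
\draw[fill=white] (-2.4,0) circle (0.38);
\draw[fill=white] (2.4,0) circle (0.38);
\draw[fill=white,dashed] (-0.6,-0.35) circle (0.22);
\draw[fill=white,dashed] (0.6,-0.35) circle (0.22);
\draw (0,0.6) circle (0.3);
\draw (4,0) circle (0.3);
\node at (-2.4,0) {$P$};
\node at (2.4,0) {$Q$};
\node at (0,0.6) {$-$};
\node at (4,0) {$-$};
\node at (0,1.52) {$\alpha$};
\node at (0,-1.55) {$\alpha'$};
\node[blue] at (-1.25,0.12) {$\alpha''$};
\node at (1.05,0.45) {$R_1$};
\node at (3.2,1) {$R_2$};
\end{tikzpicture}
\caption{The last case of Step 3. The dashed circles are glued to each other.}
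\label{fig:bridges}
\end{figure}

\begin{proof}[Proof (of Theorem~\ref{thm:conn})]
Two curves $a,a'$ representing $e_1$ are the oriented preimages of a regular value under two smooth maps $S_g\to S^1$. These maps define the same class in $H^1(S_g,\Z)$, so they are homotopic. The preimage under a generic homotopy is an oriented surface in $S_g\times[0,1]$ running from $a$ to $a'$. After a perturbation, its height function is Morse with distinct critical values. Its regular levels are cycles, and they change only by isotopy between critical values. At a local extremum, the boundary of a disk cap appears or disappears. At a saddle, the level undergoes an oriented band surgery, which merges two components or splits one in two. This is a band sum along a bridge, or the reverse of one. Lemma~\ref{lem:nu} now gives $\nu(a)=\nu(a')$.
\end{proof}

\section{Generating $\LMod_{p_k}(S_g)$}
\label{sec:gen}

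For the rest of the paper, we fix a bounding pair map $F=T_dT_{d'}^{-1}$ of genus one crossing $a_1$.

\subsection{Generating $\Mod(S_g,e_1)$}
We begin with the stabilizer of the integral class, which acts on $\X$.

\begin{theorem}
\label{thm:integral}
For $g\geq3$, we have $\Mod(S_g,e_1)=\langle\{T_{a_1},F\}\cup\D_g\rangle$.
\end{theorem}

\begin{proof}
Let $L$ be the group on the right, which clearly fixes $e_1$, and let $K$ be the stabilizer in $\Mod(S_g)$ of the oriented curve $a_1$. Cutting along $a_1$ maps $K$ to the pure mapping class group of the twice-punctured surface $S_g\setminus a_1$, with kernel $\langle T_{a_1}\rangle$ \cite[Proposition 3.20]{FM}. That group is generated by the Humphries twists \cite[\S4.4.4]{FM}, which here are the twists about $a_{g-1}$ and the curves of the chain $(c_1,b_2,c_2,\ldots,b_g,a_g)$. These all belong to $\D_g\subset K$, so $K\subset L$.

Let $W$ be a genus one subsurface bounded by $d\cup d'$. As $a_1\cap W$ is a single arc from $d$ to $d'$, we may view $W$ as an annulus crossed once by $a_1$, in which a disk away from $a_1$ has been replaced by a handle $Y$. The curve $F(a_1)$ runs once around the annulus near $d$ and once in the opposite direction near $d'$. It is therefore a slide of $a_1$ across $Y$ (see Figure~\ref{fig:slide}, and compare~\cite{P}). So $a_1$ and $F(a_1)$ cobound a genus one subsurface $V$, which lies to the left of one of them and to the right of the other. Consequently, $V$ and $F^{-1}(V)$ lie on opposite sides of $a_1$, and they join it to $F(a_1)$ and $F^{-1}(a_1)$, respectively.

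By the classification of surfaces, $K$ is transitive on the neighbors of $a_1$ in $\X$ that cut off a genus one subsurface on a given side of $a_1$. Hence the orbit $L\cdot a_1$ contains every neighbor of $a_1$, and so every neighbor of each of its vertices. By Theorem~\ref{thm:conn}, it contains every vertex of $\X$. Given $f\in\Mod(S_g,e_1)$, we can thus choose $h\in L$ with $h(a_1)=f(a_1)$. Then $h^{-1}f\in K\subset L$, and so $f\in L$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\draw (0,0) -- (0,2.3);
\draw (4,0) -- (4,2.3);
\draw[dashed] (0,0) -- (4,0);
\draw[dashed] (0,2.3) -- (4,2.3);
\draw[thick] (-0.8,0.25) -- (4.8,0.25);
\draw[thick,blue,rounded corners=6pt] (-0.8,0.45) -- (0.45,0.45) -- (0.45,2) -- (3.55,2) -- (3.55,0.45) -- (4.8,0.45);
\draw[fill=gray!20] (2,1.15) circle (0.45);
\node at (2,1.15) {$Y$};
\node[left] at (0,1.5) {$d$};
\node[right] at (4,1.5) {$d'$};
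\node[left] at (-0.8,0.2) {$a_1$};
\node[right,blue] at (4.8,0.55) {$F(a_1)$};
\end{tikzpicture}
\caption{The curves $a_1$ and $F(a_1)$ in $W$. The dashed sides are glued to each other.}
\label{fig:slide}
\end{figure}

\subsection{Generating $\Psi(\Mod_{p_k}(S_g,e_1))$}
Since $\Psi$ is surjective \cite[Theorem 6.4]{FM}, the images of $\Mod(S_g,e_1)$ and $\Mod_{p_k}(S_g,e_1)$ are the full stabilizers in $\Sp(2g,\Z)$ of $e_1$ and of $e_1\bmod k$.

\begin{theorem}
\label{thm:symp}
For $k\geq2$, the group $\Psi(\Mod_{p_k}(S_g,e_1))$ is generated by $\Gamma_1(k)$ and $\Stab_{\Sp(2g,\Z)}(e_1)$.
\end{theorem}

\begin{proof}
It suffices to carry each primitive vector $v\equiv e_1\pmod k$ to $e_1$ using these two subgroups, both of which preserve the set of such vectors. Write $v=(x,y,w)$ with $x,y\in\Z$ and $w\in U=\langle e_3,\ldots,e_{2g}\rangle$. We use two kinds of moves. First, $\Gamma_1(k)$ is transitive on the coprime pairs $(x,y)\equiv(1,0)\pmod k$, since each of them is the first column of a matrix in $\SL(2,\Z)$. Second, for $u\in U$, the classical Eichler transformation
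$$E_u(x,y,w)=(x+\hat i(u,w),\ y,\ w+yu)$$
is symplectic and fixes $e_1$.

We may assume that $y\neq0$: if $y=0$, replace $(x,0)$ by $(x,kx)$, noting that $x\neq0$ as $k\geq2$. Let $z$ be the greatest common divisor of the coordinates of $w$, with $z=0$ if $w=0$, and choose $u\in U$ with $\hat i(u,w)=z$. Let $t$ be the product of the primes that divide $y$ but not $x$. Since $\gcd(x,y,z)=1$, each prime factor of $y$ divides exactly one of $x$ and $tz$. So $x+tz$ is coprime to $y$. The vector $w'=w+tyu$ is divisible by $k$, and we finish with
\[
(x,y,w)\xrightarrow{\ E_{tu}\ }(x+tz,y,w')\xrightarrow{\ \Gamma_1(k)\ }(1,k,w')\xrightarrow{\ E_{-w'/k}\ }(1,k,0)\xrightarrow{\ \Gamma_1(k)\ }(1,0,0).\qedhere
\]
\end{proof}

\subsection{Generating $\Mod_{p_k}(S_g,e_1)$ and $\LMod_{p_k}(S_g)$}
To combine the last two theorems, it remains to recover the twist $T_{a_1}$, which is not among the proposed generators.

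\begin{corollary}
\label{cor:stab}
For $g\geq3$ and $k\geq2$, we have $\Mod_{p_k}(S_g,e_1)=\langle\tilde\bS_k\cup\{F\}\cup\D_g\rangle$.
\end{corollary}

\begin{proof}
Let $H$ be the group on the right. Its generators fix $e_1\bmod k$. As $\Psi(T_{a_1})\in\Gamma_1(k)$, some element of $\langle\tilde\bS_k\rangle$ differs from $T_{a_1}$ by an element of the kernel of $\langle T_{a_1},T_{b_1}\rangle\to\SL(2,\Z)$. By the braid relation and the presentation $\SL(2,\Z)=\langle A,B\mid ABA=BAB,\ (AB)^6=1\rangle$, this kernel is generated by the central element $(T_{a_1}T_{b_1})^6$. The chains $(a_1,b_1)$ and $(a_2,b_2,c_2,b_3,\ldots,c_{g-1},b_g)$ fill the two sides of one separating curve $\delta$, so the chain relation \cite[Proposition 4.12]{FM} gives
$$(T_{a_1}T_{b_1})^6=T_\delta=(T_{a_2}T_{b_2}T_{c_2}T_{b_3}\cdots T_{c_{g-1}}T_{b_g})^{4g-2}\in H.$$
Hence $T_{a_1}\in H$. By Theorem~\ref{thm:integral}, $H$ contains $\Mod(S_g,e_1)$, and in particular $\ker\Psi$. By Theorem~\ref{thm:symp}, $\Psi(H)=\Psi(\Mod_{p_k}(S_g,e_1))$. Therefore $H=\Mod_{p_k}(S_g,e_1)$.
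\end{proof}

The passage to the liftable group is the one found in~\cite{ADDR}. We include the argument, which completes the proof of Theorem~\ref{thm:intro}.

\begin{theorem}[Main theorem]
For $g\geq3$ and $k\geq2$, we have
$$\LMod_{p_k}(S_g)=\langle\bS_k''\cup\tilde\bS_k\cup\{F\}\cup\D_g\rangle.$$
Both here and in Corollary~\ref{cor:stab}, the set $\{F\}$ may be replaced by $\bS_{g,k}$.
\end{theorem}

\begin{proof}
A mapping class $f$ lifts under $p_k$ if and only if $f_*$ preserves the normal subgroup $\ker\phi$, that is, $\phi\circ f_*^{-1}=\ell\phi$ for some $\ell\in\Z_k^\times$. Since $\hat i$ is invariant and unimodular, this says that $\Psi(f)e_1\equiv\ell e_1\pmod k$. The three factors of $f_\ell=T_{b_1}^{\bar\ell-1}T_{a_1}^{-1}T_{b_1}^{\ell-1}\in\bS_k''$ act successively on $e_1$ by
$$(1,0)\mapsto(1,1-\ell)\mapsto(\ell,1-\ell)\mapsto(\ell,1-\ell\bar\ell)\equiv(\ell,0)\pmod k.$$
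So $\LMod_{p_k}(S_g)$ is the union of the cosets $f_\ell\,\Mod_{p_k}(S_g,e_1)$, and Corollary~\ref{cor:stab} gives the stated equality. For the last assertion, take $F=F_1$. The remaining $F_i$ act trivially on homology, so they already lie in both groups.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADDR}
N.~Agarwal, S.~Dey, N.~K. Dhanwani, and K.~Rajeevsarathy, \emph{Liftable mapping class groups of regular cyclic covers}, arXiv:1911.05682.

\bibitem{BH}
J.~S. Birman and H.~M. Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. (2) \textbf{97} (1973), 424--439.

\bibitem{DDPR}
S.~Dey, N.~K. Dhanwani, H.~Patil, and K.~Rajeevsarathy, \emph{Generating the liftable mapping class groups of regular cyclic covers}, Math. Proc. Cambridge Philos. Soc. (2025), arXiv:2111.01626.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series, vol.~49, Princeton University Press, 2012.

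\bibitem{H}
A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem{HM}
A.~Hatcher and D.~Margalit, \emph{Generating the Torelli group}, Enseign. Math. (2) \textbf{58} (2012), 165--188.

\bibitem{J}
D.~Johnson, \emph{The structure of the Torelli group I: A finite set of generators for $\mathcal I$}, Ann. of Math. (2) \textbf{118} (1983), 423--442.

\bibitem{MP}
W.~H. Meeks III and J.~Patrusky, \emph{Representing homology classes by embedded circles on a compact surface}, Illinois J. Math. \textbf{22} (1978), 262--269.

\bibitem{N}
M.~H.~A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. (2) \textbf{43} (1942), 223--243.

\bibitem{P}
A.~Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. (2) \textbf{54} (2008), 287--301.

\bibitem{SS}
N.~Salter and A.~K. Sane, \emph{Connected components of the topological surgery graph of a unicellular collection}, arXiv:2308.09165.

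\bibitem{Z}
X.~Zhong, \emph{Rigidity of the period map up to finite covers}, arXiv:2608.29351.

\end{thebibliography}

\end{document}
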